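\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\kk}{{\hat\kappa}}
\newcommand{\Pc}{{P^c}}
\newcommand{\Hper}{H^1_{\mathrm{per}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\step}[1]{\medskip\noindent{\bfseries\slshape #1}\;}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of Convergence for Bloch-Wave Series\\[1ex]
in High-Contrast Media of Either Sign}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\ We give a short proof of the theorem of Fortes, Lipton, and Shipman that the formal long-wave expansions of Bloch fields and frequencies in a high-contrast periodic medium converge. Two linear eliminations reduce the cell problem to one scalar holomorphic equation, which is solved by Rouch\'e's theorem. No recursive estimates or majorant series are needed, and one argument covers both signs of the coefficient in the inclusions. The proof also gives a lower bound on the radius of convergence at all wavenumbers.}}

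\vspace{2ex}
\noindent{\bf Key words:} Bloch wave, high contrast, negative coefficient, radius of convergence, Rouch\'e's theorem.
\vspace{2ex}
\hrule

\section{Introduction}

The aim of this note is an elementary proof that the Bloch waves of the equation
\begin{equation}\label{helm}
\nabla\cdot a_d(x)\nabla U+\frac{\omega^2}{c^2}U=0,
\qquad
a_d(x)=\begin{cases}\sigma d^2/\gamma,& x/d\in P+\mathbb Z^n,\\ 1,& x/d\in \Pc+\mathbb Z^n,\end{cases}
\end{equation}
are given by convergent power series in the period $d$. Here $\sigma=\pm1$, and $\gamma$ and $c$ are positive constants. The inclusion $P$ is an open set with $C^1$ boundary whose closure lies in the open unit cube $Q\subset\mathbb R^n$, $n\ge2$. The matrix $\Pc=Q\setminus\overline P$ is connected; this is tacit in \cite{FLS}, where Poincar\'e's inequality is used on $\Pc$.

For $\sigma=1$, Zhikov \cite{Z1,Z2} found the dispersion relation that emerges as $d\to0$; see also Hempel and Lienau \cite{HL}. Fortes, Lipton, and Shipman \cite{FLS} fixed a wavevector $k\kk$, $|\kk|=1$, and expanded the field and the frequency about this limit. Their main result \cite[Theorem~2]{FLS} is that these series converge, uniformly for bounded $k$, away from certain Dirichlet eigenvalues of $P$. They treat $\sigma=-1$ as well. Their proof solves an infinite sequence of cell problems by induction, derives four coupled recursive inequalities, and bounds the solutions by a system of generating functions. Majorant series are also the tool used for related structures by Shipman \cite{S} and by Chen and Lipton \cite{CL}.

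Analyticity in the contrast has been studied by other means. Lipton and Viator \cite{LV} and Jim\'enez Bola\~nos, Lipton, and Viator \cite{JLV} obtain explicit radii from the Neumann--Poincar\'e spectrum and operator perturbation theory. Their expansions are taken at fixed quasimomentum, whereas here the quasimomentum $kd\kk$ vanishes with $d$. Further analyticity results are due to Kohn and Venkatraman \cite{KV} and to Godin, Koralov, and Vainberg \cite{GKV}.

We recover all three theorems of \cite{FLS}, for both signs, and remove the bound on $k$:

\smallskip
{\em Fix a branch of the homogenized dispersion relation. If $\sigma=1$, stay a fixed distance away from those Dirichlet eigenvalues of $P$ whose eigenfunctions all have mean zero. Then there is one constant $K$ such that, for every wavevector, the formal series converge to a Bloch wave and its square frequency whenever $d/\sqrt\gamma+kd<1/K$.}

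\smallskip
The idea is to solve the exact problem first, for complex $d$, and to expand afterward. There are four steps.
\begin{enumerate}
\item At a trial frequency, eliminate the field in the inclusion with the Dirichlet resolvent.
\item Solve in the matrix by a Neumann series. One scalar equation remains.
\item Solve that equation for the frequency by Rouch\'e's theorem.
\item Show that the formal series are the Taylor series of this solution, and apply Cauchy's estimates.
\end{enumerate}

{\slshape{\bfseries A remark} on the origin of the tools.}\
Steps 1 and 2 are a classical Lyapunov--Schmidt reduction. Dirichlet-to-Neumann maps were applied to high-contrast periodic media by Friedlander \cite{F} and by Cherednichenko, Ershova, and Kiselev \cite{CEK}, and an operator version of Rouch\'e's theorem by Ammari, Kang, and Lee \cite{AKL}. The division into inclusion, matrix, and frequency is made in \cite{FLS} at each order of the expansion; here it is made once. Our bounds on the resolvent and on the distance to a pole have counterparts in the appendix of \cite{FLS}. No result of these works is assumed below.

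\section{The cell problem and its formal series}

All pairings are bilinear, with no complex conjugation. The letter $C$ denotes positive constants that depend only on $P$. Put
\[
H=\Hper(\Pc),\qquad H_0=\Big\{v\in H:\int_\Pc v=0\Big\},
\]
and extend functions in $H^1_0(P)$ by zero. We need three standard facts.
\begin{itemize}
\item Poincar\'e's inequality $\|v\|_H\le C\|\nabla v\|_{L^2(\Pc)}$ holds on $H_0$.
\item Harmonic extension into $P$ is a bounded operator $E:H^1(\Pc)\to H^1(Q)$.
\item $L^2(P)$ has an orthonormal basis of real Dirichlet eigenfunctions $\varphi_j$ of $-\Delta$, with eigenvalues $0<\nu_1\le\nu_2\le\dots\to\infty$. We write $\av{\varphi_j}=\int_P\varphi_j$.
\end{itemize}

\subsection{Bloch waves}

The dimensionless parameters of \cite{FLS} are
\[
\rho=d/\sqrt\gamma,\qquad \tau=k\sqrt\gamma,\qquad \eta=kd=\rho\tau,\qquad \zeta=\gamma\omega^2/c^2 .
\]
We set $t=i\rho$ and $\xi=\tau\kk$, and write
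\[
e_t(y)=e^{t\xi\cdot y},\qquad \nabla_tu=\nabla u+t\xi u=e_{-t}\nabla(e_tu).
\]
For $u\in\Hper(Q)$, the wave $U(x)=e^{ik\kk\cdot x}u(x/d)$ solves \eqref{helm} precisely when
\begin{equation}\label{cell}
\int_\Pc\nabla_tu\cdot\nabla_{-t}v
=t^2\Big(\sigma\int_P\nabla_tu\cdot\nabla_{-t}v-\zeta\int_Quv\Big)
\qquad\forall\,v\in\Hper(Q).
\end{equation}
From now on $t$ and $\zeta$ may be complex.

\subsection{The homogenized dispersion relation}

Let $\chi\in H_0$ be the real solution of
\begin{equation}\label{chi}
\int_\Pc(\nabla\chi+\xi)\cdot\nabla v=0\qquad\forall\,v\in H,
\end{equation}
and put $A(\xi)=\int_\Pc(\nabla\chi+\xi)\cdot\xi=\int_\Pc|\nabla\chi+\xi|^2$. If $A(\xi)=0$, then $\chi+\xi\cdot y$ is constant, and periodicity forces $\xi=0$. So $A$ is a positive definite quadratic form:
\begin{equation}\label{A}
C^{-1}\tau^2\le A(\xi)\le C\tau^2 .
\end{equation}

For $\sigma\zeta\notin\{\nu_j\}$, let $p_\zeta\in1+H^1_0(P)$ solve $\sigma\Delta p_\zeta+\zeta p_\zeta=0$ in $P$. Thus $p_\zeta=1$ in $\Pc$, and $p_\zeta=\sum_j\nu_j\av{\varphi_j}(\nu_j-\sigma\zeta)^{-1}\varphi_j$ in $L^2(P)$. Zhikov's function is
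\begin{equation}\label{beta}
\beta(\zeta)=\zeta\int_Qp_\zeta=\zeta\Big(|\Pc|+\sum_j\frac{\nu_j\av{\varphi_j}^2}{\nu_j-\sigma\zeta}\Big),
\end{equation}
and the homogenized dispersion relation is\footnote{This is the solvability condition of \cite[\S2.2]{FLS}. The term $|\Pc|$ is present in that condition, although it is omitted from the spectral form displayed there.}
\begin{equation}\label{disp}
\beta(\zeta_0)=A(\xi),\qquad\zeta_0\ge0 .
\end{equation}
Termwise subtraction in \eqref{beta} gives
\begin{equation}\label{diff}
\frac{\beta(\zeta)-\beta(\zeta_0)}{\zeta-\zeta_0}
=|\Pc|+\sum_j\frac{\nu_j^2\av{\varphi_j}^2}{(\nu_j-\sigma\zeta)(\nu_j-\sigma\zeta_0)},
\end{equation}
so $\beta$ increases strictly on each real interval free of poles.

Let $\mu_1<\mu_2<\cdots$ be the eigenvalues that have an eigenfunction of nonzero mean, and let $\mu'_\ell$ be the others. For $\sigma=1$ the poles of $\beta$ are the $\mu_q$. Hence \eqref{disp} has one continuous branch $\zeta_0(\kk,\tau)$ in each band $[\mu_q^*,\mu_q)$, where $\mu_1^*=0$ and, for $q>1$, $\mu_q^*$ is the zero of $\beta$ in $(\mu_{q-1},\mu_q)$. For $\sigma=-1$ there is a single branch.

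\subsection{Formal solutions}

Throughout, $(\xi,\zeta_0)$ satisfies \eqref{disp}, $\sigma\zeta_0\notin\{\nu_j\}$, and $\psi_0=p_{\zeta_0}$. A {\em formal solution} is a pair of formal series
\begin{equation}\label{series}
u=\sum_{m\ge0}\Psi_mt^m,\qquad\zeta=\sum_{m\ge0}Z_mt^m,\qquad\Psi_m\in\Hper(Q),\quad Z_m\in\mathbb C,
\end{equation}
that satisfies \eqref{cell} at every order in $t$, with
\begin{equation}\label{norm}
\Psi_0=\psi_0,\qquad Z_0=\zeta_0,\qquad\int_\Pc\Psi_m=0\quad(m\ge1).
\end{equation}
In \cite{FLS} the same series are written $u=\sum(i\eta)^m\psi_m$ and $\zeta=\sum\eta^m\zeta_m$. The cell problems there come from equating powers in \eqref{cell}, under the same normalization. Thus
\[
\Psi_m=\tau^m\psi_m,\qquad Z_m=(-i)^m\tau^m\zeta_m .
\]
These are the quantities estimated in \cite[Theorem~2]{FLS}. They remain meaningful at $\tau=0$.

\section{Solution of the cell problem for complex period}

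Put
\[
\delta=\min_j|\nu_j-\sigma\zeta_0|,\qquad
M=\frac{(1+\zeta_0)^2}{\delta},\qquad
\theta=\frac{\delta\,\|\psi_0\|_{L^2(Q)}}{1+\zeta_0},
\]
and let $\zeta$ range over the disk $\DD=\{|\zeta-\zeta_0|\le\delta/2\}$. Since $\delta\le\nu_1+\zeta_0$, on this disk
\begin{equation}\label{disk}
|\nu_j-\sigma\zeta|\ge\delta/2,\qquad\delta+|\zeta|\le C(1+\zeta_0),\qquad 1+\zeta_0\le CM .
\end{equation}

\step{Eliminating the field in $P$.}
The Dirichlet resolvent
\[
G_\zeta g=(-\sigma\Delta-\zeta)^{-1}g=\sum_j\frac{\int_Pg\varphi_j}{\sigma\nu_j-\zeta}\,\varphi_j
\]
maps $L^2(P)$ to $H^1_0(P)$ and is holomorphic in $\zeta$. As operators into $L^2$,
\[
\|G_\zeta\|\le\frac2\delta,\qquad
\|\nabla G_\zeta\|=\sup_j\frac{\nu_j^{1/2}}{|\nu_j-\sigma\zeta|}\le\nu_1^{-1/2}\Big(1+\frac{2|\zeta|}\delta\Big).
\]
For $U\in H^1(\Pc)$, the function $S_\zeta U=EU+\zeta G_\zeta EU$ extends $U$ to $Q$ and is annihilated by $\sigma\Delta+\zeta$ in $P$. By \eqref{disk},
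\begin{equation}\label{S}
\|S_\zeta U\|_{L^2(Q)}\le C\,\frac{1+\zeta_0}{\delta}\,\|U\|_{H^1(\Pc)},\qquad
\|S_\zeta U\|_{H^1(Q)}\le CM\|U\|_{H^1(\Pc)} .
\end{equation}
For every $V\in H^1(Q)$, with $EV$ denoting the extension of $V|_\Pc$,
\begin{equation}\label{N}
\sigma\int_P\nabla S_\zeta U\cdot\nabla V-\zeta\int_Q(S_\zeta U)V
=\sigma\int_P\nabla EU\cdot\nabla EV-\zeta\int_Q(S_\zeta U)EV=:N_\zeta(U,V).
\end{equation}
Indeed, the left side vanishes for $V\in H^1_0(P)$, so $V$ may be replaced by $EV$; and $\int_P\nabla(G_\zeta EU)\cdot\nabla EV=0$ because $EV$ is harmonic. Thus $N_\zeta$ is a bilinear form on $H^1(\Pc)$, holomorphic in $\zeta$. From \eqref{S} and $S_\zeta1=p_\zeta$ we get the first two of the relations
\begin{equation}\label{Nbound}
\|N_\zeta\|\le CM,\qquad N_\zeta(1,1)=-\beta(\zeta),\qquad\tau^2\le CM .
\end{equation}
The third follows from them, since $\tau^2\le C\beta(\zeta_0)$ by \eqref{A} and \eqref{disp}.

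Now take $U=e_tw$ and $V=e_{-t}v$ in \eqref{N}. This shows that, for $w\in H$, the extension $u=e_{-t}S_\zeta(e_tw)\in\Hper(Q)$ solves \eqref{cell} provided that
\begin{equation}\label{B}
B_{t,\zeta}(w,v):=\int_\Pc\nabla_tw\cdot\nabla_{-t}v-t^2N_\zeta(e_tw,e_{-t}v)=0\qquad\forall\,v\in H .
\end{equation}
We impose \eqref{B} first for $v\in H_0$ and then for $v=1$.

\step{Finding the field in $\Pc$.}
For $|t|\le M^{-1/2}$ we have $|t|\tau\le C$, so multiplication by $e_{\pm t}$ has norm at most $C$ on $H^1(\Pc)$ and on $H^1(Q)$. Hence \eqref{Nbound} gives
\[
\|B_{t,\zeta}-B_0\|\le CM^{1/2}|t|,\qquad\text{where}\quad B_0(w,v)=\int_\Pc\nabla w\cdot\nabla v .
\]
By Poincar\'e's inequality, $B_0$ is an isomorphism from $H_0$ onto its dual. The Neumann series therefore inverts $B_{t,\zeta}$ on $H_0$, with inverse of norm at most $C$, for
\[
|t|\le r:=C_1^{-1}M^{-1/2},\qquad\zeta\in\DD,
\]
where $C_1\ge1$ depends only on $P$. So there is a unique $w=w_{t,\zeta}\in1+H_0$ that satisfies \eqref{B} for all $v\in H_0$. It is holomorphic in $(t,\zeta)$, and $\|w\|_H\le C$. Clearly $w_{0,\zeta}=1$, and differentiating the equation at $t=0$ yields \eqref{chi}. Thus
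\begin{equation}\label{w}
w_{t,\zeta}=1+t\chi+O(t^2).
\end{equation}

\step{Finding the frequency.}
The remaining equation is $B_{t,\zeta}(w_{t,\zeta},1)=0$. Its left side is holomorphic and bounded by a constant $C_2=C_2(P)$. By \eqref{w} and \eqref{Nbound}, it equals
\[
-t\int_\Pc(\nabla w+t\xi w)\cdot\xi-t^2N_\zeta(e_tw,e_{-t})=t^2\big(\beta(\zeta)-A(\xi)\big)+O(t^3).
\]
So $f(t,\zeta)=t^{-2}B_{t,\zeta}(w_{t,\zeta},1)$ is holomorphic, and $f(0,\zeta)=\beta(\zeta)-\beta(\zeta_0)$. The maximum principle and the Schwarz lemma in the variable $t$ give
\begin{equation}\label{upper}
|f(t,\zeta)|\le C_2r^{-2},\qquad|f(t,\zeta)-f(0,\zeta)|\le2C_2r^{-3}|t| .
\end{equation}

At $\zeta=\zeta_0$ the right side of \eqref{diff} is a sum of nonnegative terms and equals $\|\psi_0\|^2_{L^2(Q)}$. Passing to $\zeta\in\DD$ multiplies the $j$th term by $(1-z_j)^{-1}$, where $z_j=\sigma(\zeta-\zeta_0)/(\nu_j-\sigma\zeta_0)$. Since $|z_j|<1$, this factor has real part greater than $1/2$. Therefore
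\begin{equation}\label{lower}
|f(0,\zeta)|\ge\tfrac12\|\psi_0\|^2_{L^2(Q)}\,|\zeta-\zeta_0|\qquad(\zeta\in\DD).
\end{equation}
In particular, $\zeta_0$ is the only zero of $f(0,\cdot)$ in $\DD$, and it is simple. Define
\begin{equation}\label{R}
R=\frac{\delta\,\|\psi_0\|^2_{L^2(Q)}\,r^3}{8C_2}=\frac{\theta^2}{8C_1^3C_2\sqrt M}.
\end{equation}
On $\partial\DD$, \eqref{lower} reads $|f(0,\zeta)|\ge2C_2r^{-3}R$. The first bound in \eqref{upper} then shows that $R\le r/2$. The second shows that $|f(t,\zeta)-f(0,\zeta)|<|f(0,\zeta)|$ on $\partial\DD$ when $|t|<R$. By Rouch\'e's theorem, $f(t,\cdot)$ has exactly one zero $\zeta(t)$ in $\DD$, counted with multiplicity. Being unique and simple, this zero is holomorphic in $t$.

\begin{theorem}\label{thm:exist}
Let $\sigma=\pm1$, let $(\xi,\zeta_0)$ satisfy \eqref{disp} with $\sigma\zeta_0\notin\{\nu_j\}$, and let $R$ be given by \eqref{R}. Then \eqref{cell} has a solution $(u(t),\zeta(t))\in\Hper(Q)\times\mathbb C$ that is holomorphic for $|t|<R$. Its Taylor series \eqref{series} form a formal solution, and
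\begin{equation}\label{cauchy}
\|\Psi_m\|_{H^1(Q)}+|Z_m|\le CMR^{-m}\qquad(m\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Take $u(t)=e_{-t}S_{\zeta(t)}(e_tw_{t,\zeta(t)})$. It is holomorphic, and it solves \eqref{cell} because \eqref{B} holds. We have $\zeta(0)=\zeta_0$, $u(0)=\psi_0$, and $\int_\Pc u(t)=|\Pc|$, which gives \eqref{norm}. By \eqref{disk} and \eqref{S}, $\|u(t)\|_{H^1(Q)}+|\zeta(t)|\le CM$, and \eqref{cauchy} is Cauchy's estimate.
\end{proof}

\section{Convergence of the formal series}

\subsection{Identification of the coefficients}

A symmetry of \eqref{cell} shows at once that there is no other formal solution and that the dispersion relation is even. With Theorem~\ref{thm:exist}, this recovers Theorems 1 and 3 of \cite{FLS}.

\begin{theorem}\label{thm:unique}
Under the hypotheses of Theorem~\ref{thm:exist}, the formal solution is unique. All $\Psi_m$ and $Z_m$ are real, and $Z_m=0$ for odd $m$. For $\tau>0$, the same is therefore true of $\psi_m$ and $\zeta_m$.
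\end{theorem}

\begin{proof}
Let $(u,\zeta)$ and $(\tilde u,\tilde\zeta)$ be formal solutions. By linearity, formal series may be used as test functions. Test the equation for $u(t)$ with $\tilde u(-t)$, test the equation for $\tilde u(-t)$ with $u(t)$, and subtract. The gradient terms cancel, leaving
\[
t^2\big(\zeta(t)-\tilde\zeta(-t)\big)\int_Qu(t)\,\tilde u(-t)=0 .
\]
The integral has constant term $\int_Q\psi_0^2>0$, so $\zeta(t)=\tilde\zeta(-t)$. Taking the two solutions equal shows that $\zeta$ is even, and hence $\tilde\zeta=\zeta$ in general.

Now $u-\tilde u$ satisfies the linear equation \eqref{cell}. Suppose that $gt^m$ is its first nonzero term. Order $t^m$ of \eqref{cell}, with $v=\bar g$, gives $\nabla g=0$ in $\Pc$. As $\int_\Pc g=0$, we have $g\in H^1_0(P)$. Order $t^{m+2}$, with $v\in H^1_0(P)$, gives $\sigma\Delta g+\zeta_0g=0$ in $P$. This contradicts $\sigma\zeta_0\notin\{\nu_j\}$, so $u=\tilde u$.

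Finally, conjugating all the coefficients of a formal solution produces a formal solution. By uniqueness they are real.
\end{proof}

\subsection{Bounds along a branch}

\begin{theorem}\label{thm:pos}
Let $\sigma=1$, and fix a band $[\mu_q^*,\mu_q)$ and $\varepsilon>0$. There is a constant $K=K(P,q,\varepsilon)$ such that
\begin{equation}\label{main}
\|\tau^m\psi_m\|_{H^1(Q)}+|\tau^m\zeta_m|\le K^{m+1}(1+\tau)^{m+2}\qquad(m\ge0)
\end{equation}
for all $\kk$ and all $\tau\ge0$ at which the branch $\zeta_0(\kk,\tau)$ in this band satisfies $|\zeta_0-\mu'_\ell|\ge\varepsilon$ for every $\ell$. The series converge to a solution of \eqref{cell} when $\rho+\eta<1/K$. If the band contains no $\mu'_\ell$, one constant $K$ serves the whole branch.
\end{theorem}

\begin{proof}
Let $L$ denote constants that depend only on $P$, $q$, and $\varepsilon$. It suffices to show that
\begin{equation}\label{goal}
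\theta\ge L^{-1},\qquad M\le L(1+\tau)^2 .
\end{equation}
Indeed, \eqref{R} then gives $R^{-1}\le L(1+\tau)$, and Theorems \ref{thm:exist} and \ref{thm:unique} apply, with $|t|(1+\tau)=\rho+\eta$.

Put $h=\mu_q-\zeta_0\in(0,\mu_q]$. Every eigenvalue other than $\mu_q$ is at distance at least $L^{-1}$ from $\zeta_0$, so $\delta\ge h/L$. Choose $j$ with $\nu_j=\mu_q$ and $\av{\varphi_j}\ne0$. Then $\|\psi_0\|_{L^2(Q)}\ge\mu_q|\av{\varphi_j}|/h$, which gives the bound on $\theta$. By \eqref{beta}, $\beta(\zeta_0)$ is a positive constant times $1/h$ plus a function bounded on the band. Hence $1/h\le L(1+\beta(\zeta_0))\le L(1+\tau^2)$ by \eqref{A} and \eqref{disp}, which gives the bound on $M$.

If the band contains no $\mu'_\ell$, neither does its closure, so one value of $\varepsilon$ is admissible on the whole branch.
\end{proof}

Theorem 2 of \cite{FLS} asserts bounds of the form $\mathrm{const}\cdot J^m$, uniform in $\kk$ and in $0\le\tau\le\tau_0$, under the same $\varepsilon$-condition. These follow from \eqref{main} with $J=K(1+\tau_0)$. Its assertion for a single $\tau$ follows too: if $\zeta_0(\kk,\tau)$ avoids the $\mu'_\ell$ as $\kk$ ranges over the unit sphere, or over any compact subset of it, continuity supplies an $\varepsilon$ independent of $\kk$.

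\section{Negative coefficient in the inclusion}

Theorems \ref{thm:exist} and \ref{thm:unique} already include $\sigma=-1$, for which the condition $\sigma\zeta_0\notin\{\nu_j\}$ is automatic.

\begin{theorem}\label{thm:neg}
Let $\sigma=-1$. There is a constant $K=K(P)$ such that \eqref{main} holds for all $\kk$ and all $\tau\ge0$. The series converge to a solution of \eqref{cell} when $\rho+\eta<1/K$.
\end{theorem}

\begin{proof}
Here $\delta=\nu_1+\zeta_0$, $\|\psi_0\|^2_{L^2(Q)}\ge|\Pc|$, and $|\Pc|\,\zeta_0\le\beta(\zeta_0)\le C\tau^2$. These give \eqref{goal} with $L$ depending only on $P$.
\end{proof}

The condition $\rho+\eta<1/K$ is the precise sense in which we obtain the uniformity over all wavevectors described in \cite[\S\S1,\,6]{FLS}. We do not claim a uniform radius in $\rho$ alone; the recursive inequalities of \cite{FLS} also depend on $\tau$. Some growth in $\tau$ on the right of \eqref{main} is unavoidable, since for $\sigma=-1$ the leading coefficient $\zeta_0$ is already unbounded as $\tau\to\infty$.

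\end{document}
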